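# The James index of weakly compact operators: values, duality and factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Causey introduced an ordinal index $\mathcal J$ of weak compactness and proved that the operators of index at most $\omega^{\omega^\xi}$ form a closed ideal. We prove that the indices of nonzero weakly compact operators are exactly the ordinals $\omega^{\omega^\xi}$ of countable cofinality. We establish the duality inequality $\mathcal J(A^*)\le 2^{\mathcal J(A)}$ and show that it is sharp at each of these values. We give two-sided estimates for $\mathcal J$ in terms of Szlenk indices. Finally, we determine which of the associated ideals are distinct, which are symmetric, and which have the factorization property.

## 1. Introduction

All Banach spaces are real, and all arithmetic on ordinals is ordinal arithmetic. A finite sequence $(y_i)_{i=1}^n$ in a Banach space is *$\varepsilon$-convexly separated* ($\varepsilon$-cs) if
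$$\operatorname{dist}\big(\operatorname{co}\{y_i:i\le m\},\operatorname{co}\{y_i:i>m\}\big)\ge\varepsilon\qquad(1\le m<n).$$
Let $h(D,\varepsilon)$ be the rank of the tree of $\varepsilon$-cs sequences in a set $D$, or $\infty$ if that tree is ill-founded. For an operator $A:X\to Y$, put
$$h(A,\varepsilon)=h(AB_X,\varepsilon),\qquad \mathcal J(A)=\sup_{\varepsilon>0}\,\big(h(A,\varepsilon)+1\big).$$
This is the *James index* of [C1]. That paper uses the order, which is the rank plus one, of the corresponding tree on $B_X$. The two trees have the same rank, as one sees by applying $A$ and a set-theoretic right inverse of $A:B_X\to AB_X$.

Write $\mathcal J(Z)=\mathcal J(I_Z)$ and $\mathscr J_\alpha=\{A:\mathcal J(A)\le\alpha\}$. The ordinals $\omega^{\omega^\xi}$ are called *delta numbers*, and the solutions of $\omega^\alpha=\alpha$ are called *epsilon numbers*. An ideal is *symmetric* if it is closed under adjoints. It has the *factorization property* if each of its members factors through a space whose identity is in the ideal.

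### Previous results

To my knowledge, the best previous results are the following. We use both.

**(K1)** (Causey [C1].) An operator $A$ is weakly compact if and only if $\mathcal J(A)<\infty$, and super weakly compact if and only if $\mathcal J(A)\le\omega$. Composition with other operators does not increase the index. For each delta number $\alpha$, the class $\mathscr J_\alpha$ is a closed operator ideal. The index takes arbitrarily large ordinal values.

**(K2)** (Beanland–Causey [BC, Theorem B(ii)].) If $\alpha$ is a delta number, every $A\in\mathscr J_\alpha$ factors through a space $Z$ with $\mathcal J(Z)\le\alpha^\omega$. The ideal $\mathscr J_\omega$ does not have the factorization property ([Be]; see also [BC, Proposition 1.2]).

The ideal property in (K1) rests on a Ramsey theorem for pairs in trees. Causey and Doebele [CD] refined that theorem. It fails at infinite ordinals other than delta numbers, so it does not settle the status of the other classes $\mathscr J_\alpha$.

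### New results

Let $\mathcal R$ be the class of delta numbers of cofinality $\omega$. Thus $\omega^{\omega^\xi}\in\mathcal R$ exactly when $\xi$ is zero, a successor, or a limit of countable cofinality.

**Theorem A (values).** *The values of $\mathcal J$ on nonzero weakly compact operators are exactly the members of $\mathcal R$. Each countable value is attained between separable spaces. Consequently, $\mathscr J_\alpha$ is a closed operator ideal for every infinite ordinal $\alpha$, and for $\omega\le\alpha<\beta$,*
$$\mathscr J_\alpha\ne\mathscr J_\beta\iff\beta\ge\alpha^\omega.$$

For example, an operator that is not super weakly compact has index at least $\omega^\omega$.

**Theorem B (duality).** *Every weakly compact operator satisfies*
$$\mathcal J(A^*)\le2^{\mathcal J(A)}.$$
*For each $\alpha\in\mathcal R$ there is an operator with $\mathcal J(A)=\alpha$ and $\mathcal J(A^*)=2^\alpha$. For a delta number $\alpha$, the ideal $\mathscr J_\alpha$ is symmetric if and only if $\alpha=\omega$ or $\alpha$ is an epsilon number.*

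Here $2^\omega=\omega$, while $2^\alpha=\omega^\alpha$ for larger delta numbers. So although weak compactness and super weak compactness are both self-dual, the levels between them need not be.

**Theorem C (Szlenk indices).** *If $A$ is weakly compact and not compact, then*
$$\max\{Sz(A),Sz(A^*)\}\le\mathcal J(A)\le Sz(A)^{Sz(A^*)}.$$
*Each inequality is an equality for some operators of arbitrarily large index.*

**Theorem D (factorization).** *For each $\alpha\in\mathcal R$ there is an operator $A$ with $\mathcal J(A)=\alpha$ and*
$$\min\{\mathcal J(Z):A\text{ factors through }Z\}=\alpha^\omega.$$
*The ideal $\mathscr J_{\omega^{\omega^\xi}}$ has the factorization property if and only if $\xi$ has uncountable cofinality. The James index of a Banach space is never an epsilon number.*

## 2. Preliminaries

**Ordinals.** We use the following standard facts.

- The ordinals below a power of $\omega$ are closed under the natural sum $\oplus$.
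- For $\sigma\ge1$, the least power of $\omega$ above $\sigma$ is $\sigma\omega$.
- The delta numbers are the infinite ordinals closed under multiplication. For infinite $\beta$, the least one above $\beta$ is $\beta^\omega$, and it lies in $\mathcal R$.
- The map $\alpha\mapsto2^\alpha$ is continuous and strictly increasing. Its fixed points are $\omega$ and the epsilon numbers.

**Trees.** A tree is a set of finite sequences that contains $\varnothing$ and is closed under initial segments. We write $\preceq$ for the initial segment order and $tu$ for concatenation. In a well-founded tree, $\rho(t)$ is the supremum of $\rho(t')+1$ over the immediate extensions $t'$ of $t$. The rank of the tree is $\rho(\varnothing)$. In particular, $h(\emptyset,\varepsilon)=0$ and $h(\{y\},\varepsilon)=1$.

Subsequences and successive convex blocks of an $\varepsilon$-cs sequence are $\varepsilon$-cs. Hence, in the tree of all $\varepsilon$-cs sequences in a set, deleting entries does not decrease $\rho$. By Hahn–Banach, $(y_i)_{i=1}^n\subset Y$ is $\varepsilon$-cs exactly when for each $1\le m<n$ there is $f\in B_{Y^*}$ with $f(y_j-y_i)\ge\varepsilon$ for all $i\le m<j$.

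Put $C_A=\overline{AB_X}$. Moving each point by at most $\varepsilon/4$ gives
$$h(A,\varepsilon)\le h(C_A,\varepsilon)\le h(A,\varepsilon/2).\tag{1}$$

**Lemma 1.** *Let $\mathcal S_1,\dots,\mathcal S_N$ be well-founded trees. Suppose every member of a tree $\mathcal P$ can be partitioned into possibly empty subsequences $t_1,\dots,t_N$ with $t_i\in\mathcal S_i$. Then $\mathcal P$ is well-founded, and its rank is at most $\bigoplus_i\operatorname{rank}\mathcal S_i$.*

*Proof.* Let $\varphi(t)$ be the maximum of $\bigoplus_i\rho_{\mathcal S_i}(t_i)$ over the finitely many such partitions of $t$. Deleting the last entry of $tx$ from a maximizing partition gives a partition of $t$ of strictly larger value. Thus $\varphi(tx)<\varphi(t)$, and so $\rho_{\mathcal P}\le\varphi$. ∎

**The Szlenk index.** For weak\* compact $K\subset X^*$, obtain $s_\varepsilon(K)$ by removing all relatively weak\* open subsets of diameter at most $\varepsilon$. Iterate, taking intersections at limit ordinals. Let $Sz(A,\varepsilon)$ be the least $\eta$ with $s_\varepsilon^\eta(A^*B_{Y^*})=\emptyset$. When it exists, it is a successor by compactness. Put $Sz(A)=\sup_\varepsilon Sz(A,\varepsilon)$. The indices of a space are those of its identity. We use three known facts.

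- **(S1)** [Br] If $Sz(A)$ is an ordinal, it is a power of $\omega$. It equals $1$ exactly when $A$ is compact. Also, $Sz(A)\le Sz(Y)$ for $A:X\to Y$.
- **(S2)** [L] For a Banach space $Z$, $Sz(Z,\varepsilon\varepsilon')\le Sz(Z,\varepsilon)Sz(Z,\varepsilon')$.
- **(S3)** [C2] If $L$ is compact Hausdorff and its Cantor–Bendixson derivative of order $\omega^\xi$ is empty, then $Sz(C(L))\le\omega^\xi$.

If $A$ is weakly compact, then $A^{**}B_{X^{**}}=C_A$. Thus $Sz(A^*,\varepsilon)$ is computed by deriving $C_A$ in its weak topology. The weak and weak\* topologies agree on the weakly compact set $A^*B_{Y^*}$, so we also have $Sz(A^{**},\varepsilon)=Sz(A,\varepsilon)$.

## 3. The index is a delta number

The rank can be squared at the cost of reducing $\varepsilon$. We prove this by realizing a product of trees, of the kind used in [JO, C1], inside the given set.

**Lemma 2.** *Let $A:X\to Y$ be weakly compact with $\|A\|\le1$, and let $0<\varepsilon\le1$. If $h(A,\varepsilon)\ge\omega^\zeta$, then $h(A,\varepsilon^3/3200)\ge\omega^{\zeta\cdot2}$.*

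*Proof.* Let $\mathcal S$ be the tree of $\varepsilon$-cs sequences in $AB_X$, let $h$ be its rank, and put $\theta=\varepsilon/20$. Let $\mathcal P$ consist of all lexicographically ordered sequences
$$z_{i,k}=\tfrac12(y_i+\theta x_{i,k})\qquad(1\le i\le n,\ 1\le k\le l_i),$$
where $n\ge0$, the *outer sequence* $(y_i)_{i\le n}$ lies in $\mathcal S$, and each $(x_{i,k})_{k\le l_i}$ is a nonempty member of $\mathcal S$. This is a tree on $AB_X$.

Partition $[-1,1]$ into $N$ intervals of length at most $\theta\varepsilon/2$. We show that each member of $\mathcal P$ splits into $N$ subsequences that are $\varepsilon^3/3200$-cs.

Fix a member as above and an index $i$. A convex combination of the vectors $y_i-y_p$ $(p<i)$ and $y_q-y_i$ $(q>i)$ has the form
$$w=a(y_i-u)+(1-a)(v-y_i),$$
with $u\in\operatorname{co}\{y_p:p<i\}$ and $v\in\operatorname{co}\{y_q:q>i\}$. A term with coefficient zero is omitted. If $a\ge1/2$, then
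$$\|w\|=a\Big\|\frac{(2a-1)y_i+(1-a)v}{a}-u\Big\|\ge\varepsilon/2.$$
The case $a\le1/2$ is symmetric. By Hahn–Banach, there is $g_i\in B_{Y^*}$ such that
$$g_i(y_q-y_p)\ge\varepsilon/2\qquad(p\le i\le q,\ p<q).$$

Colour $(i,k)$ by the interval containing $g_i(x_{i,k})$. Fix $(i,k)$, and choose $f\in B_{Y^*}$ with $f(x_{i,l'}-x_{i,l})\ge\varepsilon$ for $l\le k<l'$. Put $\psi=(g_i+\theta f)/2\in B_{Y^*}$. Suppose $(p,l)\le(i,k)<(q,l')$ all have the same colour. If $p=q=i$, then
$$4\psi(z_{q,l'}-z_{p,l})\ge\theta(\theta\varepsilon-\theta\varepsilon/2)=\varepsilon^3/800.$$
If $p<q$, then
$$4\psi(z_{q,l'}-z_{p,l})\ge\varepsilon/2-2\theta-4\theta=\varepsilon/5.$$
So each colour class is $\varepsilon^3/3200$-cs. By Lemma 1, $\mathcal P$ is well-founded, and its rank is at most the natural sum of $N$ copies of $h(A,\varepsilon^3/3200)$.

Next we show, by induction on $\eta$, that $\rho_{\mathcal P}(z)\ge h\eta$ whenever $z$ has an outer sequence $y$ with $\rho_{\mathcal S}(y)\ge\eta$. Only the successor step needs proof. Suppose $\rho_{\mathcal S}(y)\ge\eta+1$, and choose $y'$ with $\rho_{\mathcal S}(yy')\ge\eta$. For $x=(x_k)\in\mathcal S$, let $z_x$ be $z$ followed by the vectors $(y'+\theta x_k)/2$. Every $z_x$ has rank at least $h\eta$. Induction on $\rho_{\mathcal S}(x)$ then gives $\rho_{\mathcal P}(z_x)\ge h\eta+\rho_{\mathcal S}(x)$. Taking $x=\varnothing$ completes the step.

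Thus $\operatorname{rank}\mathcal P\ge h^2\ge\omega^{\zeta\cdot2}$. A finite natural sum of ordinals below $\omega^{\zeta\cdot2}$ stays below it, so the lemma follows. ∎

**Proposition 3.** *If $A\ne0$ is weakly compact, then $\mathcal J(A)\in\mathcal R$.*

*Proof.* Assume $\|A\|=1$ and put $\alpha=\mathcal J(A)$. Equally spaced points on a segment show that $\alpha\ge\omega$.

Suppose $\omega\le\gamma<\alpha$. Choose $\zeta\ge1$ with $\omega^\zeta\le\gamma<\omega^{\zeta+1}$, and $\varepsilon\le1$ with $h(A,\varepsilon)\ge\gamma$. Two applications of Lemma 2 give
$$\alpha>\omega^{\zeta\cdot4}\ge\omega^{(\zeta+1)\cdot2}\ge\gamma^2.$$
Hence $\alpha$ is a delta number. It is the supremum of the successor ordinals $h(A,1/n)+1$, so its cofinality is $\omega$. ∎

## 4. Comparison with the Szlenk index

Throughout this section, $A:X\to Y$ is weakly compact and $K=A^*B_{Y^*}$. The lower estimate is a transfinite version of James's construction of triangular sequences [J].

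**Proposition 4.** $\max\{Sz(A),Sz(A^*)\}\le\mathcal J(A)$.

*Proof.* Fix $\varepsilon>0$ and put $\theta=\varepsilon/5$. Call $(x_i,k_i)_{i=1}^n\subset B_X\times K$ *triangular* if $k_m(x_i)>\theta$ for $i\le m$ and $k_m(x_i)=0$ for $i>m$. Both $(Ax_i)$ and $(k_i)$ are then $\theta$-cs.

We claim that a triangular sequence has rank at least $\eta$ in the tree of triangular sequences if some $k\in s_\varepsilon^\eta(K)$ satisfies $k(x_i)>\theta$ for all $i$. We use induction on $\eta$; the zero and limit cases are immediate.

Suppose such a $k$ lies in $s_\varepsilon^{\eta+1}(K)$. There is a net $(l_a)$ in $s_\varepsilon^\eta(K)$ converging weak\* to $k$, with $\|l_a-k\|>\varepsilon/2$ and $l_a(x_i)>\theta$ for all $i$. Put $F=\operatorname{span}\{k,k_1,\dots,k_n\}$.

Some $l_a$ has distance greater than $\theta$ from $F$. Otherwise, choose $f_a\in F$ with $\|l_a-k-f_a\|\le\theta$, and pass to a subnet with $f_a\to f$ in norm. Weak\* lower semicontinuity gives $\|f\|\le\theta$. Then $\limsup\|l_a-k\|\le2\theta<\varepsilon/2$, a contradiction.

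For this $l_a$, there is $x\in B_X$ annihilated by $F$ with $l_a(x)>\theta$. Append $(x,l_a)$ and apply the induction hypothesis with $l_a$ in place of $k$. This proves the claim.

Applying the claim to the empty sequence gives
$$Sz(A,\varepsilon)\le\min\{h(A,\theta),h(A^*,\theta)\}+1.$$
The same inequality for $A^*$ gives $Sz(A^*,\varepsilon)\le h(C_A,\theta)+1$. Now use (1). ∎

The next lemma is our main tool for upper estimates. Its second step adapts the connection between the Szlenk index and weakly null $\ell_1^+$-trees [AJO, C3].

**Lemma 5.** *Let $\varepsilon>0$, $\delta=\varepsilon/9$ and $\sigma=Sz(A,\delta)$. Let $D,E\subset C_A$, with $E$ nonempty and convex. Suppose $\lambda$ is an ordinal such that*
$$h\big(D\setminus(E+\delta B_Y+V),\varepsilon\big)<\lambda$$
*for every weakly open neighbourhood $V$ of $0$. Then*
$$h(D,\varepsilon)<\lambda\cdot\sigma\cdot\big(h(E,\delta)+1\big).$$

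*Proof.* Let $\rho$ be the rank function of the tree of $\varepsilon$-cs sequences in $D$. Writing $\rho(t)\ge\nu$ includes the assertion that $t$ belongs to this tree.

*Step 1. If $\rho(t)\ge\nu+\lambda$, then for each $V$ there is $y\in E+\delta B_Y+V$ with $\rho(ty)\ge\nu$.*

The tree $\{u:\rho(tu)\ge\nu\}$ has rank at least $\lambda$ and consists of $\varepsilon$-cs sequences in $D$. By hypothesis, one of its members $u$ has an entry $y\in E+\delta B_Y+V$. Then $\rho(ty)\ge\rho(tu)\ge\nu$.

*Step 2. If $\rho(t)\ge\mu+\lambda\sigma$, there are a nonempty $u$ with $\rho(tu)\ge\mu$ and points $z\in\operatorname{co}(u)$, $e\in E$ with $\|z-e\|\le4\delta$.*

Suppose not. For $u=(y_i)_{i=1}^n$ with $\rho(tu)\ge\mu$, and for $\mathbf e=(e_i)\in E^n$, put
$$F(u,\mathbf e)=\{f\in B_{Y^*}:f(y_i-e_i)\ge4\delta\text{ for all }i\}.$$
For $n=0$ this is $B_{Y^*}$. Since $E$ is convex, every convex combination of the $y_i-e_i$ has norm greater than $4\delta$. By Hahn–Banach, the weak\* compact set $F(u,\mathbf e)$ is nonempty. We prove by induction on $\eta$ that, for all $u$ and $\mathbf e$,
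$$\rho(tu)\ge\mu+\lambda\eta\quad\Longrightarrow\quad A^*F(u,\mathbf e)\cap s_\delta^\eta(K)\ne\emptyset.\tag{2}$$
We have just proved the case $\eta=0$. Limit cases follow by compactness.

Suppose $\rho(tu)\ge\mu+\lambda\eta+\lambda$. For each $V$, Step 1 gives
$$y_V=e_V+b_V+v_V,\qquad e_V\in E,\quad\|b_V\|\le\delta,\quad v_V\in V,$$
with $\rho(tuy_V)\ge\mu+\lambda\eta$. By induction, choose $f_V\in F(uy_V,\mathbf e e_V)$ with $A^*f_V\in s_\delta^\eta(K)$.

Direct the neighbourhoods by reverse inclusion, and pass to a subnet on which $f_V\to f$ weak\*. Then $f\in F(u,\mathbf e)$ and $A^*f\in s_\delta^\eta(K)$. Since $y_V,e_V\in C_A$,
$$2\|A^*f_V-A^*f\|\ge(f_V-f)(y_V-e_V)\ge3\delta-f(v_V).$$
As $v_V\to0$ weakly, eventually $\|A^*f_V-A^*f\|>\delta$. Hence $A^*f\in s_\delta^{\eta+1}(K)$, proving (2).

Taking $u=\varnothing$ and $\eta=\sigma$ in (2) contradicts $s_\delta^\sigma(K)=\emptyset$.

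*Step 3.* Suppose an $\varepsilon$-cs sequence $t$ in $D$ is a concatenation $u_1\cdots u_n$. Suppose also that $z_i\in\operatorname{co}(u_i)$ and $e_i\in E$ satisfy $\|z_i-e_i\|\le4\delta$. Then $(z_i)$ is $\varepsilon$-cs, so $(e_i)$ is $\delta$-cs.

If moreover $\rho(t)\ge\lambda\sigma\eta$, then $(e_i)$ has rank at least $\eta$ in the tree of $\delta$-cs sequences in $E$. This follows by induction on $\eta$: at $\eta+1$, Step 2 with $\mu=\lambda\sigma\eta$ supplies the next block. For $n=0$, we obtain that $h(D,\varepsilon)\ge\lambda\sigma\eta$ implies $h(E,\delta)\ge\eta$. This proves the lemma. ∎

**Proposition 6.** *For every $\varepsilon>0$,*
$$h(A,\varepsilon)<\big(Sz(A,\varepsilon/9)\cdot\omega\big)^{Sz(A^*,\varepsilon/9)}.$$

*Proof.* Put $\delta=\varepsilon/9$, $\sigma=Sz(A,\delta)$ and $\Gamma=\sigma\omega$. We show by induction that, for weakly compact $D\subset C_A$,
$$s_\delta^\eta(D)=\emptyset\quad\Longrightarrow\quad h(D,\varepsilon)<\Gamma^\eta.$$
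Derivations are taken in the weak topology. The case $\eta=0$ is trivial. At a limit ordinal, an earlier derived set is already empty by compactness.

Suppose $s_\delta^{\eta+1}(D)=\emptyset$ and put $M=s_\delta^\eta(D)$. Each point of $D$ has a weakly closed neighbourhood whose intersection with $M$ is empty or has diameter at most $\delta$. So $D$ is a finite union of weakly compact sets $D_i$ with $D_i\cap M\subset c_i+\delta B_Y$ for some $c_i\in C_A$.

For weakly open $V\ni0$, the set $D'=D_i\setminus(c_i+\delta B_Y+V)$ is weakly compact, and $s_\delta^\eta(D')\subset D'\cap M=\emptyset$. Thus $h(D',\varepsilon)<\Gamma^\eta$. Lemma 5 with $E=\{c_i\}$ gives
$$h(D_i,\varepsilon)<\Gamma^\eta\cdot\sigma\cdot2<\Gamma^{\eta+1}.$$
Since $\Gamma^{\eta+1}$ is a power of $\omega$, Lemma 1 gives $h(D,\varepsilon)<\Gamma^{\eta+1}$. This completes the induction. Now take $D=C_A$. ∎

**Corollary 7.** $\mathcal J(A^*)\le2^{\mathcal J(A)}$.

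*Proof.* The case $A=0$ is trivial. Otherwise $\alpha=\mathcal J(A)$ is a delta number.

Suppose $\alpha>\omega$. By Proposition 4, the successor ordinals $\sigma=Sz(A^*,\varepsilon/9)$ and $\tau=Sz(A,\varepsilon/9)$ are below $\alpha$. Proposition 6, applied to $A^*$, gives
$$h(A^*,\varepsilon)<(\sigma\omega)^\tau\le(2^{\sigma\omega})^\tau=2^{\sigma\omega\tau}<2^\alpha.$$

The case $\alpha=\omega$ is the known self-duality of super weak compactness [Be]. Here is a short proof. Suppose $K$ contains arbitrarily long $\varepsilon$-cs sequences $(k_i)$. By Hahn–Banach and Goldstine, choose $x_m\in B_X$ with $(k_j-k_i)(x_m)>\varepsilon/2$ for $i\le m<j$. Ramsey's theorem gives arbitrarily long sets of indices on which $k_i(x_m)$ is within $\varepsilon/16$ of one constant for $i<m$, and of another for $i>m$. The constants differ by at least $3\varepsilon/8$. The functionals in even positions then show that the $Ax_m$ in odd positions form an $\varepsilon/4$-cs sequence. This contradicts $\mathcal J(A)=\omega$. ∎

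## 5. An exponential gap between an operator and its adjoint

**Proposition 8.** *For each infinite ordinal $\beta$ there is a weakly compact operator $S_\beta$ of norm at most one such that*
$$\mathcal J(S_\beta)\le\beta^\omega,\qquad h(S_\beta^*,1)\ge2^\beta.$$
*It acts between separable spaces if $\beta$ is countable.*

The construction uses the largest position at which two binary strings differ, as in the stepping-up method of Ramsey theory [EHR].

### The combinatorics

For distinct finite sets $a,b\subset\beta$, put $\Delta(a,b)=\max(a\triangle b)$. Declare $a>b$ if $\Delta(a,b)\in a$. This well-orders the finite subsets of $\beta$ in type $2^\beta$. Let $T$ be the set of nonempty finite strictly decreasing sequences in this order. The tree $T\cup\{\varnothing\}$ has rank $2^\beta$.

For $t=(a_1,\dots,a_n)\in T$, put $m(t)=|a_n|+1$. Put $d(t)=\Delta(a_{n-1},a_n)$ if $n\ge2$, and $d(t)=\beta$ if $n=1$. For $s,t\in T$, define
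$$R(s)=\{u\in T:u\preceq s,\ d(u)>d(v)\text{ whenever }u\prec v\preceq s\},$$
$$U(t)=\{u\in T:t\prec u,\ d(u)>d(v)\text{ whenever }t\prec v\prec u\}.$$
These sets satisfy
$$|R(s)\cap U(t)|=\begin{cases}1&\text{if }t\prec s,\\0&\text{otherwise,}\end{cases}\tag{3}$$
$$|\{u\in U(t):u\preceq s\}|\le m(t).\tag{4}$$

Both sets are empty unless $t\prec s$. So let $s=(a_1,\dots,a_n)$ and $t=s|_p$ with $p<n$, and write $d_i=d(s|_i)$. The step from $a_{i-1}$ to $a_i$ removes $d_i$ and changes nothing above $d_i$.

The maximum $\gamma$ of $d_{p+1},\dots,d_n$ occurs only once. Indeed, its first occurrence removes $\gamma$, and steps with smaller $d_i$ cannot restore it. The set in (3) consists precisely of the node at which this maximum occurs.

If $s|_i\in U(t)$, then $d_i\in a_{i-1}$, and the steps from $a_p$ to $a_{i-1}$ change only elements below $d_i$. Thus $d_i\in a_p$. These values $d_i$ strictly increase with $i$, which proves (4).

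### The operator

Let
$$L=\{F\subset T:F\subset R(s)\text{ for some }s\in T\}\subset\{0,1\}^T.$$
If $F$ is in the closure of $L$, all its finite subsets belong to $L$. Thus $F$ is a chain in $T$, hence is finite, hence belongs to $L$. So $L$ is compact.

Put $\varphi(F)=\min_{u\in F}d(u)$ for nonempty $F\in L$, and $\varphi(\emptyset)=\beta+1$. Each $F$ has a neighbourhood on which every other point has smaller $\varphi$. For $F=\emptyset$, take $L$. Otherwise, let $u$ be the longest member of $F$, and take the sets that agree with $F$ on $\{v\in T:v\preceq u\}$.

It follows by induction that the Cantor–Bendixson derivative $L^{(\eta)}$ lies in $\{\varphi\ge\eta\}$. Hence $L^{(\beta+2)}=\emptyset$. Therefore $C(L)^*=\ell_1(L)$, and (S3) gives
$$Sz(C(L))\le\beta\omega.\tag{5}$$

Let $X_t$ be $\ell_1(U(t))$ with the equivalent norm
$$\|x\|_t=\max\{\|x\|_\infty,\ \|x\|_1/m(t)\},$$
and put $X=(\bigoplus_{t\in T}X_t)_{\ell_1}$. Define $S=S_\beta:X\to C(L)$ by
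$$(Sx)(F)=\sum_{t\in T}\ \sum_{u\in F\cap U(t)}x_t(u).$$
By (3), each $F\in L$ meets $U(t)$ at most once. The inner sum therefore defines a contraction from $c_0(U(t))$ into $C(L)$. So $S$ is well defined, $\|S\|\le1$, and $S|_{X_t}$ factors through $\ell_2(U(t))$. If $\beta$ is countable, both $X$ and $C(L)$ are separable.

For finite $I\subset T$, let $P_I$ be the projection onto $\bigoplus_{t\in I}X_t$. Then $SP_I$ factors through a Hilbert space, so it is super weakly compact. Moreover,
$$\lim_I\|(S-SP_I)^*\mu\|=0\qquad(\mu\in C(L)^*),\tag{6}$$
where the finite sets are directed by inclusion. For evaluation at $F$, the norm in (6) vanishes once $I$ contains every nonempty initial segment of every member of $F$. The evaluations span a dense subspace of $C(L)^*$, so (6) holds in general.

The operator $S$ is weakly compact. Indeed, for $x^{**}\in X^{**}$ we have $\sum_t\|P_{\{t\}}^{**}x^{**}\|\le\|x^{**}\|$. Hence the net $(SP_I)^{**}x^{**}$, which lies in $C(L)$, converges in norm. By (6), its limit is $S^{**}x^{**}$.

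### The lower estimate for the adjoint

For $s\in T$, let $\mu_s$ be evaluation at $R(s)$. Fix $s$ of length $n$, and let $t=s|_p$ with $1\le p<n$. By (4), the indicator $g$ of $\{u\in U(t):u\preceq s\}$ lies in $B_{X_t}\subset B_X$. By (3),
$$(S^*\mu_{s|_i})(g)=|R(s|_i)\cap U(t)|=\begin{cases}0&i\le p,\\1&i>p.\end{cases}$$
Thus $(S^*\mu_{s|_i})_{i=1}^n$ is $1$-cs. The map from $s$ to this sequence preserves proper extensions, so $h(S^*,1)\ge2^\beta$.

### The upper estimate for the operator

Fix $\varepsilon>0$, and put $\delta=\varepsilon/9$, $\sigma=Sz(S,\delta)$ and $\Gamma=\sigma\omega$. By (S1) and (5), $\Gamma\le\beta\omega^2\le\beta^3$. For finite $I\subset T$ and an integer $k\ge0$, put
$$D(I,k)=\{Sx:x\in B_X,\ \|x-P_Ix\|<k\delta\}.$$
We claim that $h(D(I,k),\varepsilon)<\Gamma^k$ for every $I$. For $k=0$, the set is empty.

Assume the claim for $k$. Fix $I$ and put $E=SP_IB_X$. By (K1), $h(E,\delta)$ is finite. Given a weakly open neighbourhood $V$ of $0$, use (6) to choose a finite $I'\supset I$ with $(S-SP_{I'})B_X\subset V$.

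Suppose $x\in B_X$, $\|x-P_Ix\|<(k+1)\delta$, and $Sx\notin E+\delta B_{C(L)}+V$. Then $\|(P_{I'}-P_I)x\|>\delta$. Since $X$ is an $\ell_1$-sum, $\|x-P_{I'}x\|<k\delta$. Therefore
$$D(I,k+1)\setminus(E+\delta B_{C(L)}+V)\subset D(I',k).$$
Lemma 5 with $\lambda=\Gamma^k$ now gives
$$h(D(I,k+1),\varepsilon)<\Gamma^k\cdot\sigma\cdot\big(h(E,\delta)+1\big)<\Gamma^{k+1}.$$
This proves the claim.

If $k\delta>1$, then $D(\emptyset,k)=SB_X$, so $h(S,\varepsilon)<\beta^{3k}$. Hence $\mathcal J(S)\le\beta^\omega$, completing the proof of Proposition 8. ∎

## 6. Proofs of the main theorems

Let $\alpha\in\mathcal R$ with $\alpha>\omega$. Choose infinite ordinals $\gamma_n<\alpha$ increasing to $\alpha$, and put $\beta_n=\gamma_n^{3n}<\alpha$. Define the diagonal operator
$$A_\alpha=\bigoplus_{n\ge1}2^{-n}S_{\beta_n}$$
between the $\ell_1$-sums of the domains and of the codomains.

Each $S_{\beta_n}$ lies in $\mathscr J_\alpha$, because $\beta_n^\omega\le\alpha$. By (K1), $\mathscr J_\alpha$ is a closed ideal, so $\mathcal J(A_\alpha)\le\alpha$. Proposition 8 also gives
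$$h(A_\alpha^*,2^{-n})\ge2^{\beta_n}.\tag{7}$$
With Corollary 7, this yields
$$2^\alpha\le\mathcal J(A_\alpha^*)\le2^{\mathcal J(A_\alpha)}\le2^\alpha.$$
Thus
$$\mathcal J(A_\alpha)=\alpha,\qquad\mathcal J(A_\alpha^*)=2^\alpha.\tag{8}$$
The spaces involved are separable when $\alpha$ is countable. For $\alpha=\omega$, the identity of $\mathbb R$ has the indices in (8).

**Proof of Theorem A.** Proposition 3 and (8) determine the values. For infinite $\alpha$, let $\alpha_0$ be the largest delta number not exceeding $\alpha$. It exists because the delta numbers form a closed class. By Proposition 3, $\mathscr J_\alpha=\mathscr J_{\alpha_0}$, and this is a closed ideal by (K1). Finally, the least member of $\mathcal R$ above $\alpha$ is $\alpha^\omega$, which gives the criterion for distinctness. ∎

**Proof of Theorem B.** The inequality is Corollary 7, and its sharpness is (8). If $2^\alpha=\alpha$, the inequality shows that $\mathscr J_\alpha$ is symmetric.

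If $\alpha$ is a delta number with $2^\alpha>\alpha$, continuity gives $\beta<\alpha$ with $2^\beta>\alpha$. This $\beta$ is infinite. By Proposition 8,
$$\mathcal J(S_\beta)\le\beta^\omega\le\alpha<\mathcal J(S_\beta^*).$$
So $\mathscr J_\alpha$ is not symmetric. ∎

**Proof of Theorem C.** The lower estimate is Proposition 4. If $A$ is not compact, $Sz(A)$ is an infinite power of $\omega$. Each $Sz(A,\delta)$ is a successor, so $Sz(A,\delta)\omega\le Sz(A)$. Proposition 6 gives the upper estimate.

For sharpness, take $\alpha\in\mathcal R$ with $2^\alpha>\alpha$. Such ordinals are unbounded, since they include $\gamma^\omega$ for every infinite $\gamma$. Put $A=A_\alpha$, which is not compact because $\alpha>\omega$. Let $\tau=\max\{Sz(A),Sz(A^*)\}\le\alpha$. Then
$$2^\alpha=\mathcal J(A^*)\le Sz(A^*)^{Sz(A)}\le\tau^\tau\le2^{\tau\cdot\tau}.$$
This forces $\tau=\alpha$, so the lower estimate is an equality for $A$.

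Choose $\beta<\alpha$ with $\alpha\le2^\beta$. Then $\tau^\tau=\alpha^\alpha\le2^{\beta\alpha}=2^\alpha$. So the upper estimate is an equality for $A^*$. ∎

**Proof of Theorem D.** We compare the growth in (7) with the growth permitted by (S2). The use of submultiplicativity as an obstruction to factorization follows Brooker [Br].

Let $\alpha>\omega$ be a delta number, and let $Z$ satisfy $\mathcal J(Z)\le\alpha$. Then $Z$ is reflexive. By Proposition 4,
$$\sigma=\max\{\omega,\ Sz(Z,1/2),\ Sz(Z^*,1/2)\}<\alpha.$$
By (S2), both $Sz(Z,2^{-k}/9)$ and $Sz(Z^*,2^{-k}/9)$ are at most $\sigma^{k+4}$. Proposition 6 gives
$$\max\{h(B_Z,2^{-k}),\ h(B_{Z^*},2^{-k})\}<(\sigma^{k+5})^{\sigma^{k+4}}\le2^{\sigma^{2k+9}}.\tag{9}$$
In particular, $\mathcal J(Z)\le2^{\sigma^\omega}$. If $\alpha$ is an epsilon number, this ordinal is below $\alpha$. Hence no space has an epsilon number as its index.

Now suppose that $\alpha\in\mathcal R$, $\alpha>\omega$, and $A_\alpha=QP$ factors through such a space $Z$. We may assume $\|Q\|\le1$ and $\|P\|\le2^c$ for an integer $c\ge0$. If $(A_\alpha^*f_i)$ is $2^{-n}$-cs and $\|f_i\|\le1$, then $(Q^*f_i)$ is a $2^{-n-c}$-cs sequence in $B_{Z^*}$. Thus (7) and (9) give
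$$2^{\gamma_n^{3n}}\le h(B_{Z^*},2^{-n-c})<2^{\sigma^{2n+2c+9}}.$$
This fails once $\gamma_n\ge\sigma$ and $n\ge2c+9$.

So every space through which $A_\alpha$ factors has index greater than $\alpha$. For $\alpha=\omega$, (K2) supplies an operator of index $\omega$ with the same property. In both cases, Theorem A shows that the index of such a space is at least $\alpha^\omega$, and (K2) shows that this bound is attained. In particular, $\mathscr J_\alpha$ lacks the factorization property for every $\alpha\in\mathcal R$.

Finally, let $\alpha=\omega^{\omega^\xi}$, where $\xi$ has uncountable cofinality. If $0\ne A\in\mathscr J_\alpha$, then $\gamma=\mathcal J(A)$ is a delta number below $\alpha$. By (K2), $A$ factors through a space of index at most $\gamma^\omega\le\alpha$. ∎

The failure of symmetry also occurs for identity operators.

**Corollary 9.** *There is a separable reflexive space $Z$ with $\mathcal J(Z)=\omega^{\omega^2}$ and $\mathcal J(Z^*)\ge\omega^{\omega^\omega}$.*

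*Proof.* Put $\alpha=\omega^\omega$. By (K2), factor $A_\alpha=QP$ through a space of index at most $\alpha^\omega=\omega^{\omega^2}$. Let $Z$ be the closure of the range of $P$, which is separable. The proof of Theorem D gives $\mathcal J(Z)=\alpha^\omega$. Since $A_\alpha^*$ factors through $Z^*$, (8) gives $\mathcal J(Z^*)\ge2^\alpha=\omega^{\omega^\omega}$. ∎

Theorems A and D show that spaces attain strictly fewer values than operators. We do not determine the full range of the index on spaces.

## References

[AJO] D. Alspach, R. Judd and E. Odell, *The Szlenk index and local $\ell_1$-indices*, Positivity 9 (2005), 1–44.

[BC] K. Beanland and R. M. Causey, *Quantitative factorization of weakly compact, Rosenthal, and $\xi$-Banach–Saks operators*, Math. Scand. 123 (2018), 297–319. Numbering follows arXiv:1607.07512.

[Be] B. Beauzamy, *Opérateurs uniformément convexifiants*, Studia Math. 57 (1976), 103–139.

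[Br] P. A. H. Brooker, *Asplund operators and the Szlenk index*, J. Operator Theory 68 (2012), 405–442.

[C1] R. M. Causey, *An ordinal index characterizing weak compactness of operators*, arXiv:1508.02065.

[C2] R. M. Causey, *Szlenk and $w^*$-dentability indices of $C(K)$*, J. Math. Anal. Appl. 447 (2017); arXiv:1605.01969.

[C3] R. M. Causey, *An alternate description of the Szlenk index with applications*, arXiv:1507.01993.

[CD] R. M. Causey and C. Doebele, *A Ramsey theorem for pairs in trees*, arXiv:1805.02748.

[EHR] P. Erdős, A. Hajnal and R. Rado, *Partition relations for cardinal numbers*, Acta Math. Acad. Sci. Hungar. 16 (1965), 93–196.

[J] R. C. James, *Weak compactness and reflexivity*, Israel J. Math. 2 (1964), 101–119.

[JO] R. Judd and E. Odell, *Concerning the Bourgain $\ell_1$ index of a Banach space*, Israel J. Math. 108 (1998), 145–171.

[L] G. Lancien, *A survey on the Szlenk index and some of its applications*, RACSAM 100 (2006), 209–235.
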